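\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\x}{\bar x}
\newcommand{\GW}{\mathit{GW}}
\newcommand{\KL}{\mathrm{KL}}
\begin{document}

\title{The Ahlswede--K\"orner lemma for Kolmogorov complexity\\
and stability under random oracles:\\
true for pairs, false for quadruples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
A word $z$ lowers the complexities of the parts of a tuple of words,
and may contain much unrelated information.
The Ahlswede--K\"orner lemma asks for a word which has the same effect
as $z$ and is simple given the tuple.
A related question is whether a random oracle changes the set of possible
effects, called the extended profile of the tuple.
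Both questions had been settled for stochastic tuples.
\\
We prove that, for every pair, the lemma holds and random oracles preserve
the extended profile, with precision logarithmic in the complexities of
the words involved.
This answers two questions of Romashchenko, Shen and Zimand.
The new word is the index of a non halting computation which increases in
the ordered set of finite rectangles.
We also show that the Gray--Wyner profile of a pair determines its
extended profile.
\\
For quadruples of complexity $n$, both statements fail by
$\Omega(\sqrt{n/\log n})$.
Thus, the stability conjecture of Muchnik and Romashchenko is false at
logarithmic precision.
\end{abstract}

\section{Introduction}

\subsection{Removing from a condition all that is not about the words
it describes}

Consider two words $x,y$ and a condition $z$.
We look for a word $z'$, simple given $(x,y)$, such that the complexities
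of $x$, $y$ and $(x,y)$ are the same given $z'$ as given $z$.
Here are two examples, with $x=y$ an incompressible word of length $n$.
\begin{itemize}
\item[-] $z$ is the first half of $x$, followed by random bits.
Then we delete these bits.
\item[-] $z$ is obtained by flipping $n/10$ random positions of $x$.
Then the noise occupies no definite part of $z$.
We fix a nearly optimal covering of the cube by balls of radius $n/10$,
and take for $z'$ the center of a ball which contains $x$.
\end{itemize}
The second example shows the general mechanism.
A condition determines a rectangle, whose sides consist of the words which
it describes at least as well as $x$ and as $y$.
We need a small family of rectangles covering all the pairs which lie in
many of these.
In Shannon's theory a random subfamily works,
cf. Ahlswede \& K\"orner, 1975 \cite{AK}.
\medskip

With Kolmogorov complexity, the rectangles are only enumerated.
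After a subfamily has been chosen, the other rectangles may acquire pairs
which the chosen ones never get.
Muchnik \& Romashchenko, 2010 \cite{MR}, proved the lemma for stochastic
tuples, i.e.\ typical elements of simple finite sets, where this difficulty
can be avoided.
They conjectured that a condition independent of a tuple does not change
the complexity profiles which can be obtained by adding words to the tuple.
They proved this for stochastic tuples, and also showed that independent
conditions do not help to extract the whole mutual information.
\medskip

The case of arbitrary pairs appears in the list of open problems of
Romashchenko \& Shen \& Zimand, 2021 \cite{RSZ}.
Question Q10 asks for the Ahlswede--K\"orner lemma.
Question Q9 asks whether random oracles preserve the Gray--Wyner, Wyner and
extended profiles.

\subsection{Growing rectangles as descriptions}

Our descriptions are of the kind studied by Ferbus-Zanda \& Grigorieff, 2006
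\cite{FG}: a program outputs an increasing sequence in a computable ordered
set, and describes the value at which this sequence stabilizes, at a time
which need not be computable.
\medskip

Our word $z'$ is the index of such a program in the ordered set of finite
rectangles.
The program does not follow any one of the original rectangles.
It gathers pieces of them, sampled at many different times.
\medskip

The counterexample uses such a description the other way round.
The set of all compressible words of length $m$ is a limit of this kind.
From that limit we build a test which a random word passes and which no
short program passes.

\subsection{Main theorems}

Three theorems are stated in \S\ref{ss:statements}.
\medskip

Theorem \ref{thm:1} is the Ahlswede--K\"orner lemma for all pairs of
complexity at most $n$, with precision $O(\log n+\log K(z))$.
It also describes the extended profile in terms of the Gray--Wyner profile,
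which answers part of Question Q8 of \cite{RSZ}.
\medskip

Theorem \ref{thm:2} states that neither an independent word nor a random
oracle changes the extended profile of a pair.
\medskip

Theorem \ref{thm:3} gives quadruples for which the lemma and both forms of
stability fail by $\Omega(\sqrt{n/\log n})$.
The cases which we do not settle are listed in \S\ref{s:complements}.

\subsection{Notations}\label{ss:notations}

1. $K$ is prefix complexity, for a universal machine $U$, and $K^\omega$ is
its relativization to an oracle $\omega$.
At our precision plain complexity would do as well.
We let $z^*=(z,K(z))$.
Logarithms are binary, and $n$ is assumed to be large.
\medskip

\noindent
2. $\approx$ and $\lesssim$ denote equality and inequality up to
$O(\log n)$, unless another precision is announced.
Vectors are compared in the sup norm.
A word of complexity at most $n$ and its first shortest program have
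complexity $O(\log n)$ given each other.
So we may assume that such words have length at most $n$.
A hypothesis ``at most $n$'' can always be replaced by ``$O(n)$''.
\medskip

\noindent
3. $\mu$ is the uniform measure on $\{0,1\}^{\mathbb N}$.
For a set $T$ of words, $Q(T)$ is the probability that $U$, reading random
bits, outputs an element of $T$.
\medskip

\noindent
4. We use the coding theorem and symmetry of information, including its
exact form $K(u,z)=K(z)+K(u\mid z^*)+O(1)$, cf.\ \cite{SUV}.
Since $u\mapsto\int 2^{-K^\omega(u)}d\mu$ is a lower semicomputable
semimeasure, Markov's inequality gives
\begin{equation}\label{eq:oracle}
\mu\{\omega:K^\omega(u)<K(u)-j\}=O(2^{-j}).
\end{equation}

\section{Growing descriptions and profiles}

\subsection{Growing descriptions}

\begin{defn}
Let $\mathcal D$ be a computable ordered set.
A \emph{growing description} is a total computable map
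$(q,t)\mapsto f(q,t)\in\mathcal D$ which, for each $q$, is increasing and
eventually constant in $t$.
Its final value is denoted by $F(q)$.
\end{defn}

Thus $F$ is a total function of the class $\mathit{Max}_{\mathit{Rec}}$ of
\cite{FG}.
We need two orders: finite sets under inclusion, and \emph{rectangles},
i.e.\ pairs $(X,Y)$ of finite sets, under inclusion of both sides.

\begin{prop}\label{p:grow}
Let $f$ be a growing description of finite sets, given by a program of
length $s$, and suppose $|F(q)|\leq2^\alpha$.
\\
1. Every $u\in F(q)$ satisfies
$K(u\mid q)\leq\alpha+O(s+\log(\alpha+2))$.
\\
2. The same bound holds for $K(F(q)\mid q)$.
\end{prop}
\begin{proof}
For Point 1, give the rank of $u$ in order of appearance.
For Point 2, give $|F(q)|$ and wait until that many elements have appeared.
\end{proof}

\subsection{Profiles}

Let $\x$ be a tuple with a fixed number of components, and let $x_I$ range
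over its non empty subtuples.

\begin{defn}
1. The \emph{profile} and the \emph{reduced profile} of a word $z$ are
\[
\Pi(z)=\bigl(K(z),\,(K(x_I\mid z))_I\bigr),\qquad
\Pi_0(z)=\bigl(K(\x)-K(\x\mid z),\,(K(x_I\mid z))_I\bigr).
\]
The \emph{extended profile} of $\x$ is the set of all $\Pi(z)$.
\\
2. A relativization, to a word or to an oracle, \emph{changes the extended
profile by at most $e$} if every relativized profile with first entry
at most $n$ is within $e$ of an unrelativized one, and conversely.
\\
3. The \emph{Gray--Wyner profile} $\GW(x,y)$ is the set of all
$(\gamma,\alpha,\beta)$ such that some word $q$ satisfies
$K(q)\leq\gamma$, $K(x\mid q)\leq\alpha$ and $K(y\mid q)\leq\beta$.
\end{defn}

By symmetry of information,
$K(z')\approx K(\x)-K(\x\mid z')+K(z'\mid\x)$.
Hence the Ahlswede--K\"orner lemma says exactly that every reduced profile
is close to a profile.

\subsection{Hash values of maximal complexity}

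The next lemma is a form of a theorem of Muchnik, 2002 \cite{Mu}.

\begin{lem}\label{l:hash}
Let $|p|\leq n$ and $0\leq\ell\leq n$, and let $w_1,w_2,w_3$ be words.
There is $h\in\{0,1\}^\ell$ such that $K(h\mid p)\approx0$ and
$K(h\mid w_i)\approx\min(\ell,K(p\mid w_i))$ for $i=1,2,3$.
\end{lem}
\begin{proof}
1. Let $D=\ell+n+3$ and take random maps
$h_1,\ldots,h_D:\{0,1\}^{\leq n}\to\{0,1\}^\ell$.
Say that $B\subseteq\{0,1\}^\ell$ traps a word if it contains the images of
that word under at least $D/4$ of the maps.
If $|B|\leq2^{\ell-8}$, this has probability at most
$2^D2^{-8D/4}=2^{-D}$.
The probability that some non empty such $B$ traps $|B|$ words is therefore
at most $\sum_{s\geq1}2^{(\ell+n+1-D)s}<1$.
Fix the first family of maps for which this does not happen.

2. Let $k_i=\min(\ell,K(p\mid w_i))-\lceil c\log n\rceil$ and
$B_i=\{h:K(h\mid w_i)<k_i\}$.
The words trapped by $B_i$ can be enumerated from $w_i$ and $O(\log n)$
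bits, and there are fewer than $2^{k_i}$ of them.
So $p$ is not trapped if $c$ is large.
Some $h_j(p)$ then lies outside $B_1\cup B_2\cup B_3$.
This gives the lower bounds, and the upper bounds are clear.
\end{proof}

\subsection{A useful condition can be found by chance}

\begin{lem}\label{l:weight}
Let $K(\x)\leq n$, let $z$ be any word, and let
$g=K(\x)-K(\x\mid z^*)$.
If a set $T$ contains $z^*$ and can be enumerated from $\x$ and $O(\log n)$
bits, then $Q(T)\geq2^{-g-O(\log n)}$.
\end{lem}
\begin{proof}
Suppose $Q(T)\leq2^{-j}$ with $0\leq j\leq 2n$.
The restriction of $2^jQ$ to $T$ is a semimeasure, so that
$K(z^*\mid\x)\lesssim K(z^*)-j$.
On the other hand,
\[
K(z^*\mid\x)\geq K(\x,z^*)-K(\x)-O(1)\geq K(z^*)-g-O(1).
\]
Hence $j\lesssim g$.
\end{proof}

With independent randomness, the Ahlswede--K\"orner lemma holds for
all tuples.

\begin{prop}\label{p:relative}
Let $K(\x),K(z)\leq n$.
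\\
1. There is a word $b$ with $K(b)\lesssim K(z)$ and
$K(\x\mid b)\approx K(\x)$ such that $\Pi_0(z)$ is within $O(\log n)$ of a
profile relative to $b$.
\\
2. With probability at least $1-1/n$, the vector $\Pi_0(z)$ is within
$O(\log n)$ of a profile relative to a random oracle $\omega$.
\end{prop}
\begin{proof}
Let $g=K(\x)-K(\x\mid z)$.

1. Lemma \ref{l:hash} gives $b$ with $K(b\mid z)\approx0$ and
$K(b\mid\x)\approx|b|=K(z\mid\x)$.
Then $K(b\mid\x)\approx K(b)$, hence $K(\x\mid b)\approx K(\x)$.
Also $K(z\mid b)\approx K(z)-K(z\mid\x)\approx g$ and
$K(x_I\mid z,b)\approx K(x_I\mid z)$.
So the profile of $z$ relative to $b$ is as required.

2. Let $T$ be the set of words $c$ such that, for all $I$,
\[
K(x_I\mid c)\leq K(x_I\mid z^*),\qquad
K(\x\mid x_I,c)\leq K(\x\mid x_I,z^*).
\]
Split $\omega$ into infinitely many sequences and run $U$ on each.
By Lemma \ref{l:weight}, with probability at least $1-1/(2n)$, one of the
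first $2^{g+O(\log n)}$ runs has its output in $T$.
Let $q$ be the number of such a run.
By (\ref{eq:oracle}), outside a further set of measure $1/(2n)$,
\begin{align*}
K(\x)\lesssim K^\omega(\x)
&\lesssim K^\omega(q)+K^\omega(x_I\mid q)+K^\omega(\x\mid x_I,q)\\
&\lesssim g+K(x_I\mid z)+K(\x\mid x_I,z)\approx K(\x).
\end{align*}
The third inequality holds term by term, so each term is tight.
\end{proof}

\section{Covering by growing rectangles}

\subsection{A sample which serves all later events}

In the next lemma the set $Z$ is chosen after the sample, and may be
disjoint from it.
The proof combines the union bound for $\varepsilon$-nets,
cf.\ Haussler \& Welzl, 1987 \cite{HW}, with subsampling in the manner of
Maurey's empirical method.

\begin{lem}\label{l:sample}
Let $\ell\geq100$ be an integer, let $\theta\in[2^{-\ell/2},1]$ be
rational, and let $M=\lceil\ell^4/\theta\rceil$.
Given a family $(Z_y)$ of at most $2^\ell$ clopen subsets of
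$\{0,1\}^{\mathbb N}$, one can compute points $\omega_1,\ldots,\omega_M$
such that the sets $Y_s=\{y:\omega_s\in Z_y\}$ have the following
properties.
\begin{enumerate}
\item[i.] $\sum_s|Y_s|\leq2M\sum_y\mu(Z_y)$.
\item[ii.] For every measurable $Z$, the set
$N(Z)=\{y:\mu(Z\cap Z_y)\geq\theta\}$ is covered by at most
$40\,\ell\,\mu(Z)/\theta$ of the sets $Y_s$.
\end{enumerate}
\end{lem}
\begin{proof}
1. For a non empty sequence $\sigma=(y_1,\ldots,y_k)$, with repetitions
allowed, let $H_\sigma$ be the set of points which lie in $Z_{y_i}$ for at
least $\ell$ indices $i$.
Call $\sigma$ \emph{heavy} if $\mu(H_\sigma)\geq k\theta/(24\ell^2)$.

Draw $M$ independent points.
The probability that they miss $H_\sigma$ for some heavy $\sigma$ is at
most $\sum_{k\geq1}2^{\ell k}e^{-k\ell^2/24}<1/4$.
The probability that i fails is at most $1/2$.
So there is a sample which satisfies i and meets $H_\sigma$ for every heavy
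$\sigma$.
There are finitely many heavy sequences, and only finitely many bits of
each point matter. Hence exhaustive search finds such a sample.
\medskip

2. Let $N$ be a non empty subset of $N(Z)$.
We show that some $Y_s$ contains a fraction at least $\theta/(40\mu(Z))$
of $N$.

Let $f(\omega)$ be the fraction of the $y\in N$ such that $\omega\in Z_y$,
and let $\rho_0=\theta/(2\mu(Z))$.
Since $\int_Zf\,d\mu\geq\theta$, the integral of $f$ over
$\{f\geq\rho_0\}$ is at least $\theta/2$.
There are at most $\ell$ numbers $\rho=2^i\rho_0\leq1$ with $i\geq0$.
For one of them, the integral over $\{\rho\leq f<2\rho\}$ is at least
$\theta/(2\ell)$.
Thus $A=\{f\geq\rho\}$ satisfies $\mu(A)\geq\theta/(4\rho\ell)$.

Let $k=\lceil2\ell/\rho\rceil$, so that $2\ell\leq k\rho\leq3\ell$, and
draw $\sigma$ uniformly from $N^k$.
For fixed $\omega$, the number of $i$ with $\omega\in Z_{y_i}$ is binomial
with mean $kf(\omega)$.
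\begin{itemize}
\item[-]
If $\omega\in A$, Chebyshev's inequality shows that $\omega\notin H_\sigma$
with probability at most $2/\ell\leq1/8$.
So, with probability at least $3/4$,
\[
\mu(H_\sigma)\geq\mu(A)/2\geq\theta/(8\rho\ell)\geq k\theta/(24\ell^2).
\]
\item[-]
If $f(\omega_s)\leq\rho/20$, then $\omega_s\in H_\sigma$ with probability
at most $\binom k\ell(\rho/20)^\ell\leq(3e/20)^\ell\leq2^{-\ell}$.
Moreover $M2^{-\ell}<1/4$.
\end{itemize}
Hence, for some heavy $\sigma$, every sample point in $H_\sigma$ satisfies
$f(\omega_s)>\rho/20\geq\theta/(40\mu(Z))$.
By Step 1 there is such a point.
\medskip

3. Apply Step 2 repeatedly to the uncovered part of $N(Z)$.
After $j$ choices, at most $2^\ell e^{-j\theta/(40\mu(Z))}$ elements
remain.
Since $\mu(Z)\geq\theta$ whenever $N(Z)\neq\emptyset$, this proves ii.
\end{proof}

\subsection{The covering theorem}

\begin{thm}[Covering theorem]\label{thm:cover}
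Let $0\leq\alpha,\beta,\gamma\leq n$ be integers.
Suppose that a machine with oracle $\omega$ enumerates sets
$X_\omega,Y_\omega\subseteq\{0,1\}^{\leq n}$, and that
$|X_\omega|\leq2^\alpha$ and $|Y_\omega|\leq2^\beta$ for all $\omega$.
From these data one can compute a growing description of rectangles, with
$2^\gamma n^{O(1)}$ indices $q$, such that
\begin{enumerate}
\item[i.] the sides of each $F(q)$ have sizes at most $2^{\alpha+1}$ and
$2^{\beta+1}$,
\item[ii.] every pair $(x,y)$ with
$\mu\{\omega:x\in X_\omega,\ y\in Y_\omega\}\geq2^{-\gamma}$
lies in some $F(q)$.
\end{enumerate}
\end{thm}
\begin{proof}
We divide time into dyadic blocks, as in Bentley \& Saxe, 1980 \cite{BS}.
The words $x$ and $y$ range over two disjoint copies of $\{0,1\}^{\leq n}$.
\medskip

1. \emph{Pieces.}
Let $Z_x=\{\omega:x\in X_\omega\}$ and $Z_y=\{\omega:y\in Y_\omega\}$.
These sets are effectively open, and
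\[
\sum_x\mu(Z_x)\leq2^\alpha,\qquad\sum_y\mu(Z_y)\leq2^\beta .
\]
Enumerate them all.
Whenever the enumerated and unused part of one of them has measure at least
$2^{-\gamma-2}$, cut from it a clopen \emph{piece} of exactly that measure.
Number all the pieces $0,1,\ldots$ in order of appearance.
Their total number $\tau$ is less than $2^h$, where $h=2n+4$.
The part of a set $Z_x$ or $Z_y$ which is never used has measure at most
$2^{-\gamma-2}$.

For an interval $J$ of integers, let $Z_x^J$ be the union of the pieces of
$Z_x$ with numbers in $J$, and similarly $Z_y^J$.
The binary expansion of $t$ divides $[0,t)$ into at most $h$ dyadic
intervals of decreasing lengths, the \emph{blocks of $t$}.
Let $J(t)$ be the last one.
Each block of $t$ is $J(t')$ for some $t'\leq t$.
Each integer lies in at most $h$ of the intervals $J(t)$ with $t<2^h$.
\medskip

2. \emph{Samples and requests.}
Let $\theta=2^{-\gamma}/(2h^2)$ and $\ell=100n$, and let $M$ be as in
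Lemma \ref{l:sample}.
When the number of pieces reaches $t$, do the following.
\begin{itemize}
\item[-]
Apply Lemma \ref{l:sample} to the family $(Z_y^{J(t)})_y$.
This creates sets $Y_{J(t),s}$, for $s\leq M$.
Each is contained in some $Y_\omega$, hence has size at most $2^\beta$.
\item[-]
For every $x$ and every block $J$ of $t$, find a cover of
$\{y:\mu(Z_x^{J(t)}\cap Z_y^J)\geq\theta\}$ by at most
$40\ell\mu(Z_x^{J(t)})/\theta$ sets $Y_{J,s}$.
For each of these sets, issue the \emph{request} $(x,J,s)$.
\end{itemize}
Let $L=\max(2Mh,\,40\ell h^2/\theta)=2^\gamma n^{O(1)}$.
Since each piece belongs to at most $h$ intervals $J(t)$, the sizes of all
created sets add up to at most $L2^\beta$.
For the same reason, there are at most $L2^\alpha$ requests.
\medskip

3. \emph{Rectangles.}
Put the created sets into a bin, one after the other.
Start a new bin as soon as the sum of the sizes in the current one reaches
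$2^\beta$.
There are at most $L+1$ bins, and the union of each has fewer than
$2^{\beta+1}$ elements.

Send the request $(x,J,s)$ to the bin of $Y_{J,s}$, whether or not it is
the current bin.
Divide the requests of each bin, as they arrive, into groups of $2^\alpha$.
There are at most $L$ complete groups, and at most one incomplete group per
bin.

Number the groups in order of creation.
The current value of the $q$-th rectangle, for $q\leq2L+1$, is $(X,Y)$,
where $X$ is the set of words $x$ occurring so far in the $q$-th group and
$Y$ is the current union of its bin.
It is empty as long as the group does not exist.
This is a growing description, and it satisfies i.
After a request $(x,J,s)$, some rectangle contains $\{x\}\times Y_{J,s}$.

Run Steps 2 and 3 a second time, with the same pieces and with the two
sides exchanged. We keep both families of rectangles.
\medskip

4. \emph{Proof of ii.}
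Let $J_1,\ldots,J_r$ be the blocks of $\tau$, from left to right.
If $\mu(Z_x\cap Z_y)\geq2^{-\gamma}$, the used parts of $Z_x$ and $Z_y$
meet in measure at least $2^{-\gamma-1}$.
So $\mu(Z_x^{J_b}\cap Z_y^{J_a})\geq\theta$ for some $a,b$.

Suppose $a\leq b$, and let $t$ be the right end of $J_b$.
Then $J_b=J(t)$ and $J_a$ is a block of $t$.
At time $t$ we issued a request $(x,J_a,s)$ with $y\in Y_{J_a,s}$, so that
$(x,y)$ is covered.
If $a>b$, the second family covers it.
\end{proof}

Applying Point 1 of Proposition \ref{p:grow} to each side, we get:

\begin{cor}\label{c:cover}
If the machine has a program of length $O(\log n)$ and $(x,y)$ is as in ii,
then $(\gamma,\alpha,\beta)$ is within $O(\log n)$ of $\GW(x,y)$.
\end{cor}

\section{Main theorems: pairs versus quadruples}

\subsection{The three theorems}\label{ss:statements}

For a pair, we write a profile as $(\kappa,\alpha,\beta,\delta)$, in the
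order $K(z)$, $K(x\mid z)$, $K(y\mid z)$, $K(x,y\mid z)$.
For any integer vector of this form, let $\gamma=K(x,y)-\delta$.
We say that the vector satisfies $(*)$ \emph{with slack $e$} if
\[
(*)\qquad
\begin{array}{l}
\gamma\leq\kappa+e,\qquad
\alpha\leq\min(\delta,K(x))+e,\qquad
\beta\leq\min(\delta,K(y))+e,\\[2pt]
(\gamma+e,\ \alpha+e,\ \beta+e)\in\GW(x,y).
\end{array}
\]

\begin{thm}[1st theorem: the lemma for pairs]\label{thm:1}
Let $K(x),K(y)\leq n$.
\\
1. For every word $z$ there is a word $z'$ with $K(z'\mid x,y)=O(\log n)$
such that
\[
K(u\mid z')=K(u\mid z)+O(\log(n+K(z)))
\qquad\text{for }u=x,\ y,\ (x,y).
\]
2. Every profile $\Pi(z)$ with $K(z)\leq n$ satisfies $(*)$ with slack
$O(\log n)$.
Conversely, a vector with entries $O(n)$ which satisfies $(*)$ with slack
$e\geq\log n$ is within $O(e)$ of a profile.
\end{thm}

\begin{thm}[2nd theorem: stability for pairs]\label{thm:2}
Let $K(x),K(y)\leq n$.
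\\
1. If $K(b)\leq n$ and $K(x,y\mid b)\geq K(x,y)-d$ with $d\geq0$, then $b$
changes the extended profile of $(x,y)$ by $O(d+\log n)$.
\\
2. Let $0<\varepsilon<1$. With probability at least $1-\varepsilon$,
a random oracle changes it by $O(\log(n/\varepsilon))$.
\end{thm}

The Gray--Wyner profile is read off the extended profile.
So is the Wyner profile, which records upper bounds for $K(q)$ and for the
mutual information of $x,y$ given $q$.
Hence Theorem \ref{thm:2} applies to them too.

\begin{thm}[3rd theorem: failure for quadruples]\label{thm:3}
There is $c>0$ such that, for all large $n$, there is a quadruple $\x$ with
$K(\x)\leq n$ which has the following properties, where
$\Delta=c\sqrt{n/\log n}$.
\\
1. For some $z$ with $K(z)\leq n$, no profile is within $\Delta$ of
$\Pi_0(z)$.
\\
2. Some word $b$ with $K(b)\leq n$ and $K(\x\mid b)\approx K(\x)$ changes
the extended profile of $\x$ by more than $\Delta/2$.
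\\
3. With probability at least $1-1/n$, so does a random oracle.
\end{thm}

\subsection{Every profile of a pair satisfies $(*)$}

\begin{lem}\label{l:necessary}
Let $K(x),K(y)\leq n$.
For every word $z$, the vector $\Pi_0(z^*)$ satisfies $(*)$ with slack
$O(\log n)$.
\end{lem}
\begin{proof}
Write $\Pi_0(z^*)=(\gamma,\alpha,\beta,\delta)$.
The inequalities in $(*)$ are clear.

Consider the machine which runs $U$ on $\omega$ and, if it gets an output
$c$, enumerates
\[
X_\omega=\{u:|u|\leq n,\ K(u\mid c)\leq\alpha\},\qquad
Y_\omega=\{u:|u|\leq n,\ K(u\mid c)\leq\beta\}.
\]
These sets have sizes at most $2^\alpha$ and $2^\beta$.
The pair $(x,y)$ is covered with probability $Q(T)$, where
$T=\{c:K(x\mid c)\leq\alpha,\ K(y\mid c)\leq\beta\}$.
Lemma \ref{l:weight} gives $Q(T)\geq2^{-\gamma-O(\log n)}$, and
Corollary \ref{c:cover} concludes.
\end{proof}

\subsection{If $(*)$ holds: proof of Theorem \ref{thm:1}}

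\begin{lem}\label{l:sufficient}
Let $K(x),K(y)\leq n$ and $\log n\leq e\leq n$.
A vector $(\kappa,\alpha,\beta,\delta)$ with entries $O(n)$ which satisfies
$(*)$ with slack $e$ is within $O(e)$ of some $\Pi(z')$.
If $\kappa=\gamma$, one can also require $K(z'\mid x,y)=O(\log n)$.
\end{lem}
\begin{proof}
In this proof $\approx$ and $\lesssim$ have precision $O(e)$, and
``simple'' means of complexity $O(\log n)$.
A prescribed length which is negative is replaced by $0$.

1. Search for a word $q$ which witnesses
$(\gamma+e,\alpha+e,\beta+e)\in\GW(x,y)$, and keep the first one found.
It is simple given $(x,y)$. Let
\[
u=\gamma+\alpha-K(x),\qquad v=\gamma+\beta-K(y),\qquad s=u-K(q\mid x).
\]
By $(*)$, we have $u\lesssim\gamma$ and $u\lesssim K(y\mid x)$.
Since $K(q\mid x)\lesssim K(q)+\alpha-K(x)$, we get
\[
0\lesssim\gamma-K(q)\lesssim s\lesssim K(y\mid x)-K(q\mid x)
\approx K(y\mid x,q).
\]

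2. By Lemma \ref{l:hash}, there is a word $y'$ of length $s$, simple given
$y$, with $K(y'\mid x,q)\approx s$.
Define $x'$ symmetrically, and let $p=(q,x',y')$.
Then $p$ is simple given $(x,y)$, and
\[
K(p\mid x)\approx K(q\mid x)+s=u,\qquad K(p\mid y)\approx v,\qquad
K(p)\gtrsim K(q)+s\gtrsim\gamma .
\]

3. Apply Lemma \ref{l:hash} to $p$, with length $\gamma$ and with the
conditions $x$, $y$ and the empty word.
We get $z'$, simple given $(x,y)$, such that $K(z')\approx\gamma$,
$K(z'\mid x)\approx u$ and $K(z'\mid y)\approx v$.
By symmetry of information, $\Pi(z')\approx(\gamma,\alpha,\beta,\delta)$.

If $\kappa>\gamma$, append to $z'$ a word of length $\kappa-\gamma$ which
is incompressible given $(x,y,z')$.
This changes only the first entry, up to $O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
1. Apply Lemmas \ref{l:necessary} and \ref{l:sufficient} to $\Pi_0(z^*)$.
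Replacing the condition $z^*$ by $z$ costs $O(\log(n+K(z)))$.

2. If $K(z)\leq n$, then $\Pi_0(z)\approx\Pi_0(z^*)$ and
$K(x,y)-K(x,y\mid z)\lesssim K(z)$.
So the first assertion follows from Lemma \ref{l:necessary}.
The second is Lemma \ref{l:sufficient}, the case $e>n$ being trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

The proof of Theorem \ref{thm:1} relativizes to any word or oracle, with
constants which do not depend on it.
By Point 2 of that theorem, it suffices to compare the data occurring in
$(*)$.
These are the complexities of $x$, $y$, $(x,y)$, and the part of
$\GW(x,y)$ inside a cube $[0,Cn]^3$, for some integer constant $C$.
Relativization only lowers complexities and enlarges $\GW(x,y)$, up to
$O(1)$.
We check the other directions.
We may assume $d\leq n$ and $\varepsilon\geq2^{-n}$.
\medskip

1. From $K(x,y\mid b)\lesssim K(x\mid b)+K(y\mid x)$ we get
$K(x)\lesssim K(x\mid b)+d$, and likewise for $y$.
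Suppose that $q$ witnesses $(\gamma,\alpha,\beta)$ relative to $b$.
Then $z=(q,b)$ has complexity $O(n)$, and
$K(x,y)-K(x,y\mid z)\lesssim\gamma+d$.
By Lemma \ref{l:necessary}, the triple $(\gamma+d,\alpha,\beta)$ is within
$O(\log n)$ of $\GW(x,y)$.
\medskip

2. By (\ref{eq:oracle}), outside a set of measure $\varepsilon/2$, the three
complexities drop by at most $\log(1/\varepsilon)+O(1)$.

Let $\varepsilon'=\varepsilon/(2(Cn+1)^3)$.
Call a triple of the cube \emph{rare} if it lies in $\GW^\omega(x,y)$ with
probability less than $\varepsilon'$.
Outside a set of measure $\varepsilon/2$, no rare triple lies in
$\GW^\omega(x,y)$.

Suppose $(\gamma,\alpha,\beta)$ is not rare.
Use half of the random bits as an oracle $\omega$, and the other half as a
program for $U^\omega$.
If this program outputs $q$, enumerate the words $u$ of length at most $n$
with $K^\omega(u\mid q)\leq\alpha$, and those with
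$K^\omega(u\mid q)\leq\beta$.
The resulting rectangle contains $(x,y)$ with probability at least
$\varepsilon'2^{-\gamma}$.
By Corollary \ref{c:cover}, the triple is within $O(\log(n/\varepsilon))$ of
$\GW(x,y)$.
\hfill$\Box$

\subsection{A test which no simple word passes}\label{ss:test}

We turn to Theorem \ref{thm:3}.
The idea of separating a random function from all short programs by means
of a proof system goes back to Canetti \& Goldreich \& Halevi, 2004
\cite{CGH}.
We use probabilistically checkable proofs of proximity.

\begin{thm}[Ben-Sasson et al., 2006 \cite{BGHSV}; Dinur, 2007 \cite{Di}]
\label{thm:pcpp}
There are a constant $\varepsilon_0>0$ and a polynomial time algorithm which
maps a Boolean circuit to a 3-CNF formula, in the input variables of the
circuit and auxiliary variables, such that
\begin{enumerate}
\item[i.] every accepted input extends to a satisfying assignment,
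\item[ii.] if an assignment violates less than a fraction $\varepsilon_0$ of
the clauses, its input part is within relative Hamming distance $1/100$ of
an accepted input.
\end{enumerate}
\end{thm}

For large $m$, let $E:\{0,1\}^m\to\{0,1\}^{4m}$ be the first code with
relative distance at least $1/10$.
It exists by the Gilbert--Varshamov bound. Let
\[
S=\{r\in\{0,1\}^m:K(r)<m/2\},\qquad o=(m,|S|).
\]
The set $S$ is the limit of a growing description, and can be computed from
$o$.
Apply Theorem \ref{thm:pcpp} to the disjunctive normal form which accepts
exactly the words $E(r)$ with $r\notin S$.
We get a formula $\psi$ of size $2^{O(m)}$, computable from $o$.
\medskip

A \emph{test} involves three players, numbered $0,1,2$.
It has one of two types, each with probability $1/2$.
\begin{itemize}
\item[-] \emph{Clause type.}
Choose a clause and one of its three literals, uniformly.
The clause is meant for player $1$, and the variable of the literal for
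player $2$.
\item[-] \emph{Input type.}
Choose one of the $4m$ input variables, uniformly.
It is meant for players $0$ and $2$.
\end{itemize}
Each of the two questions is independently replaced by $\bot$ with
probability $1/2$.
The remaining player receives $\bot$.
Players $0$ and $2$ answer one bit.
Player $1$ answers three bits, read as values for the variables of his
clause.

The test is passed if one of the two questions was replaced by $\bot$.
Otherwise it is passed if the two answers agree on the chosen variable and,
for the clause type, the answer of player $1$ satisfies the clause.
We regard a test as a uniform element of a finite set $\Xi$, computable from
$o$, with $\log|\Xi|=O(m)$.

\begin{lem}\label{l:one}
Let $\varepsilon_1=\min(\varepsilon_0/24,\,1/1600)$.
Suppose three independent randomized strategies pass with probability
greater than $1-\varepsilon_1$.
Let $g\in\{0,1\}^{4m}$ list the most probable answers of player $0$, ties
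being resolved as $0$.
Then $K(g)\geq m/2-O(1)$.
\end{lem}
\begin{proof}
Fix the random choices of players $1$ and $2$ so that the failure
probability stays below $\varepsilon_1$.
The answers of player $2$ form an assignment.

If a clause is violated by this assignment, the test fails for at least one
of its literals when neither question is $\bot$.
So the fraction of violated clauses is less than $24\varepsilon_1$.
Similarly, $g$ differs from the input part of the assignment in a fraction
less than $16\varepsilon_1$ of the positions.
Thus $g$ is within distance $1/50$ of $E(r)$ for some $r\notin S$, and $r$
can be computed from $g$.
\end{proof}

\subsection{Repeating the test}

Now draw $t$ independent tests, with $1\leq t\leq m$.
Each player $j$ sees his $t$ questions together, and answers according to a
table $F_j$.
The next proof is the parallel repetition argument of Raz, 1998 \cite{Raz},
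and Holenstein, 2009 \cite{Ho}, with the symbol $\bot$ used as in Bavarian
\& Vidick \& Yuen, 2017 \cite{BVY}.
We go through it because we must bound the complexity of the strategy which
it extracts for player $0$.

\begin{lem}\label{l:repeat}
There is a constant $\eta>0$ such that, if all $t$ tests are passed with
probability greater than $2^{-\eta t}$, then
$K(F_0)\geq m/2-O(t\log m)$.
\end{lem}
\begin{proof}
Let $\sigma\leq1/2$ be a small positive constant, and let
$\eta=\sigma\varepsilon_1/2$.
We write $\KL$ for relative entropy and $\|\cdot\|$ for total variation.
Recall that, when independent variables are conditioned on an event of
probability $p$, the relative entropies of the new marginals with respect to
the old ones add up to at most $\log(1/p)$.
\medskip

1. \emph{Conditioning on a few tests.}
Let $W_C$ be the event that all tests with index in $C$ are passed.
Start with $C=\emptyset$.
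As long as $|C|<\sigma t$ and some $i\notin C$ satisfies
$\Pr(W_{\{i\}}\mid W_C)\leq1-\varepsilon_1/2$, add such an $i$ to $C$.
Since $(1-\varepsilon_1/2)^{\sigma t}\leq2^{-\eta t}$, the process stops
with $|C|<\sigma t$.
Let $\Pr'=\Pr(\,\cdot\mid W_C)$.
We have $\Pr(W_C)\geq2^{-\sigma t}$ and
\begin{equation}\label{eq:win}
{\Pr}'(W_{\{i\}})>1-\varepsilon_1/2\qquad\text{for all }i\notin C.
\end{equation}

2. \emph{Choice of an index.}
For $i\notin C$, let $V_i$ be the triple of questions received in test $i$.
Choose at random one of the two players concerned by that test.
Let $D_i$ consist of the type, the chosen player, and the question he
received.
Let $B$ consist of all the $D_i$ and of the tests in $C$.
Let $A$ be the list of the answers in $C$, which has $5|C|$ bits.

The event $W_C$ is determined by $(A,B)$.
Given $B$, the $V_i$ are independent with laws $\Pr(V_i\mid D_i)$.
By the fact recalled above and Jensen's inequality,
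\begin{align*}
\sum_{i\notin C}\KL\bigl({\Pr}'(D_i)\,\big\|\,\Pr(D_i)\bigr)
&\leq\sigma t,\\
\sum_{i\notin C}{\mathbb E}'\,
\KL\bigl({\Pr}'(V_i\mid A,B)\,\big\|\,\Pr(V_i\mid D_i)\bigr)
&\leq{\mathbb E}'\log\frac1{\Pr(A\mid B)}
\leq\log\frac{2^{5|C|}}{\Pr(W_C)}\leq6\sigma t .
\end{align*}
Fix $i\notin C$ whose two terms add up to at most $14\sigma$.
Let $R$ be $(A,B)$ with $D_i$ removed.
The chain rule and Pinsker's inequality give
\begin{equation}\label{eq:close}
\bigl\|{\Pr}'(D_i,V_i,R)-\Pr(D_i,V_i)\,{\Pr}'(R\mid D_i)\bigr\|
=O(\sqrt\sigma).
\end{equation}
Here and below, laws conditioned on null events are chosen arbitrarily.
\medskip

3. \emph{$R$ is almost independent of $V_i$.}
Both $R$ and $W_C$ are determined by $V_i$ and the data of the other
indices.
So ${\Pr}'(R\mid D_i,V_i)$ depends only on $V_i$.
Call this law $\lambda(V_i)$.
Using (\ref{eq:close}) and its marginal on $(D_i,V_i)$, we get, under the
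original law,
\[
{\mathbb E}\,\bigl\|\lambda(V_i)-{\Pr}'(R\mid D_i)\bigr\|=O(\sqrt\sigma).
\]
Fix a type, and let $(a,b)$ be the two questions before replacement.
The replacements and the chosen player are independent of $(a,b)$, and each
combination has constant probability.

If the first player is chosen, the pairs $(a,b)$ and $(a,\bot)$ give the
same $D_i$.
If the second is chosen, so do $(a,\bot)$ and $(\bot,\bot)$.
The pair $(\bot,b)$ is treated symmetrically.
Let $\lambda_0=\lambda(\bot,\bot,\bot)$.
The triangle inequality yields
${\mathbb E}\|\lambda(V_i)-\lambda_0\|=O(\sqrt\sigma)$, whence
\begin{equation}\label{eq:product}
\bigl\|{\Pr}'(V_i,R)-\Pr(V_i)\otimes\lambda_0\bigr\|=O(\sqrt\sigma).
\end{equation}

4. \emph{Strategies for one test.}
Fix $V_i$, the tests in $C$, and the $D_k$ for $k\neq i$.
In each test, at most one player then has an undetermined question.
So the three sequences of questions are independent.
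They remain independent when we also fix $A$, since this imposes a separate
condition on each sequence.
Thus, given $(V_i,R)$, the law of the sequence of player $j$ depends only on
$R$ and on his own question in test $i$.

For each value of $R$, this defines a randomized strategy for one test.
On receiving a question, player $j$ draws his sequence from that law and
returns the $i$-th answer given by $F_j$.
If the condition on his sequence cannot be met, he returns zeros.

By (\ref{eq:win}) and (\ref{eq:product}), the success probability of these
strategies, averaged over $R$ with law $\lambda_0$, is at least
$1-\varepsilon_1/2-O(\sqrt\sigma)$.
This exceeds $1-\varepsilon_1$ if $\sigma$ is small enough.
Fix a value of $R$ for which Lemma \ref{l:one} applies.
\medskip

5. \emph{The strategy of player $0$ is simple given $F_0$.}
It is determined by $F_0$, $i$, $C$, his answers in $C$, and the law of his
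question in each test $k\neq i$ before conditioning on these answers.
Each such law is a point mass, or is uniform on $\{v,\bot\}$ for an input
variable $v$, or is the even mixture of $\bot$ and a uniform input variable.
So these data take $O(t\log m)$ bits, and they do not involve $\psi$.
Lemma \ref{l:one} now gives $m/2\leq K(F_0)+O(t\log m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

1. \emph{The quadruple.}
Let $t=\lfloor c_0m/\log m\rfloor$, for a small constant $c_0>0$.
Choose $r\in\{0,1\}^m$, and then $\xi\in\Xi^t$, such that
\[
K(r\mid o)\geq m,\qquad K(\xi\mid o,r)\geq t\log|\Xi| .
\]
For large $m$ we have $r\notin S$.
Let all players answer according to the first satisfying assignment of
$\psi$ which extends $E(r)$, and answer $\bot$ with zeros.
All tests are then passed.

Let $u_j$ and $a_j$ be the sequences of questions and answers of player $j$
on $\xi$. Set
\[
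w_0=u_0,\qquad w_1=(o,u_1),\qquad w_2=(o,u_2),
\]
\[
x_j=(w_j,a_j)\quad(j=0,1,2),\qquad x_3=(o,\xi),\qquad z=r .
\]
The quadruple $\x=(x_0,x_1,x_2,x_3)$ has complexity $O(mt)$.
Given $n$, choose $m=\Theta(\sqrt{n\log n})$ so that this is at most $n$.
Then $t=\Theta(\sqrt{n/\log n})$.

By the choice of $r$ and $\xi$, we have
$K(x_3,r)\gtrsim K(o)+m+t\log|\Xi|\gtrsim K(x_3)+K(r)$.
Each $a_j$ can be computed from $w_j$ and $r$.
This includes $j=0$, since player $0$ only reads bits of $E(r)$.
Finally, $K(\x)\lesssim K(x_3)+5t$. Therefore
\begin{equation}\label{eq:honest}
K(x_3\mid r)\approx K(x_3),\qquad
K(x_j\mid r)\lesssim K(w_j),\qquad
K(\x)-K(\x\mid r)\lesssim5t .
\end{equation}

2. \emph{A word with profile near $\Pi_0(r)$ gives strategies.}
Suppose $\Pi(z')$ is within $d$ of $\Pi_0(r)$, where $\log n\leq d\leq t$.
By (\ref{eq:honest}),
\[
K(z')=O(t),\qquad K(x_3\mid z')\geq K(x_3)-O(d),\qquad
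K(x_j\mid z')\leq K(w_j)+O(d).
\]
Since $w_j$ can be computed from $x_3$, we have
$K(x_3\mid z')\lesssim K(w_j\mid z')+K(x_3)-K(w_j)$.
Hence $K(w_j\mid z')\geq K(w_j)-O(d)$, and symmetry of information gives
\[
K(a_j\mid w_j,z')=O(d)\qquad(j=0,1,2).
\]
Let $p_0,p_1,p_2$ be programs of length $O(d)$ which witness these bounds.

Define $F_j$ on every possible sequence of questions by running $p_j$ with
that sequence in place of $u_j$.
If this does not produce a sequence of answers, let the value consist of
zeros.
\medskip

3. \emph{These strategies rarely succeed.}
The program $p_0$ does not use $o$.
The graph of the partial function which it computes can be enumerated from
$(z',p_0,m,t)$, and has at most $(4m+1)^t$ elements.
By Point 2 of Proposition \ref{p:grow}, we get $K(F_0)=O(t\log m)$.
The implied constant does not depend on $c_0$.
If $c_0$ is small enough, Lemma \ref{l:repeat} shows that $F_0,F_1,F_2$ pass
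all tests with probability at most $2^{-\eta t}$.

Consider the elements of $\Xi^t$ on which the three programs all produce
answers, and these answers pass all tests.
There are at most $2^{-\eta t}|\Xi|^t$ of them, and $\xi$ is one of them.
They can be enumerated from $o$, $z'$, $t$ and the $p_j$. So
\[
K(\xi\mid o,z')\leq t\log|\Xi|-\eta t+O(d).
\]
On the other hand,
\[
K(\xi\mid o,z')\gtrsim K(x_3\mid z')-K(o)\geq K(\xi\mid o)-O(d)
\geq t\log|\Xi|-O(d).
\]
Thus $d=\Omega(t)$, which proves Point 1.
\medskip

4. By Proposition \ref{p:relative}, the vector $\Pi_0(r)$ is within
$O(\log n)$ of a profile relative to a suitable word $b$.
The same holds relative to a random oracle, with probability at least
$1-1/n$.
These profiles have first entry $O(t)\leq n$, and $K(b)\lesssim m$.
So Points 2 and 3 follow from Point 1.
\hfill$\Box$

\section{Complementary remarks}\label{s:complements}

\subsection{Very long conditions}

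In Point 1 of Theorem \ref{thm:1} the error is $O(\log n)$ whenever
$K(z)\leq n^{O(1)}$.
The proof also gives error $O(\log n)$ for every condition of the form
$z^*$, whatever its length.
We do not know whether the term $\log K(z)$ can be removed for all $z$.
Point 2 of Theorem \ref{thm:2} has no such restriction: the computations may
read any number of bits of the oracle.

\subs{Other lengths of tuples}

Theorem \ref{thm:3} extends to longer tuples, by adding empty components.
It gives the lower bound $\Omega(\sqrt{n/\log n})$ for the worst possible
error, whose exact order we have not determined.

Triples are left open.
The proof of Theorem \ref{thm:cover} needs one side of a rectangle to be
known before the other side is served.
The counterexample needs three players and a fourth component to hold the
questions.

\end{document}
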